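# A short proof of the $n^{-1/3}$ law for the critical evoSI epidemic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Hou, Ma and Yao found the probability of a major outbreak for the SI epidemic with rewiring on the configuration model at the critical infection rate. It is asymptotic to $Cn^{-1/3}$ if a certain quantity $\Delta$ is positive, and it is $o(n^{-1/3})$ if $\Delta<0$. We give a short, self-contained proof. We explore the epidemic exactly, with no auxiliary epidemic models, and embed a weighted count of its S–I edges in one Brownian motion. The proof needs weaker hypotheses, expresses $C$ through one universal constant, and gives superpolynomial decay when $\Delta<0$.

## 1. Introduction

### The model and the theorem

Let $d_1,\dots,d_n$ be nonnegative integers, depending on $n$, with even sum. The configuration model is the multigraph obtained by giving vertex $v$ exactly $d_v$ half-edges and matching all half-edges uniformly at random.

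In the *evoSI* epidemic [5, 10], one uniformly chosen vertex is infected at time $0$ and the others are susceptible. Each edge between a susceptible and an infected vertex transmits the infection at rate $\lambda$. At rate $\rho>0$ it is *rewired*: it keeps its susceptible endpoint, and its other end moves to a vertex chosen uniformly from all $n$ vertices. Infected vertices stay infected. Let $\Lambda_n$ be the final number of infected vertices.

We assume:

* **(A1)** For every $r\ge1$, $\sum_v d_v^r=O(n)$.
* **(A2)** There are constants $\theta<2/3$ and $m_1,m_2,m_3$, with $m_2>2m_1>0$, such that $\sum_v d_v^j=m_jn+O(n^\theta)$ for $j=1,2,3$.

Put
$$\mu_2=m_2-m_1,\qquad \mu_3=m_3-3m_2+2m_1,$$
$$\lambda_c=\frac{\rho m_1}{m_2-2m_1},\qquad \Delta=3(m_2-2m_1)-\frac{\mu_3}{m_1}.$$
The inequalities in (A2) say that the critical rate $\lambda_c$ is positive and finite. They also give $\mu_3>0$, because $d(d-1)(d-2)\ge d(d-2)$ for $d\geq 0$.

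For a standard Brownian motion $B$, let
$$\kappa=\lim_{x\downarrow0}\frac1x\,\mathbb P\big(x+B_s+s^2>0\text{ for all }s\ge0\big).$$
Lemma 4 shows that this limit exists and lies in $(0,\infty)$.

**Theorem.** *Assume (A1) and (A2), and let $\lambda=\lambda_c$.*

1. *If $\Delta>0$, there is $\varepsilon_0>0$ such that for every $0<\varepsilon<\varepsilon_0$,*
$$\lim_{n\to\infty}n^{1/3}\,\mathbb P(\Lambda_n>\varepsilon n)=\kappa\, m_1\left(\frac{m_1\Delta}{2\mu_3^2}\right)^{1/3}.$$
2. *If $\Delta<0$, then $\mathbb P(\Lambda_n>n^{0.9})=O(n^{-r})$ for every $r$. In particular, $n^{1/3}\,\mathbb P(\Lambda_n>\varepsilon n)\to0$ for every $\varepsilon>0$.*

The value of $\kappa$ is known from Groeneboom's work [6]; see [7, Theorem 3.1(i)]. In terms of the Airy function,
$$\kappa=\frac1{2^{1/3}\pi}\int_{-\infty}^{\infty}\frac{dy}{\operatorname{Ai}(iy)}.$$
The proof does not use this formula.

### Previous work

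Durrett and Yao [5] identified $\lambda_c$ and showed that the phase transition is discontinuous if $\Delta>0$ and continuous if $\Delta<0$. Ball and Britton [3] treated Erdős–Rényi graphs.

The $n^{-1/3}$ law is due to Chen, Hou, Ma and Yao [4, Theorem 1.1]. They assume a bounded exponential moment of the degrees. They also assume $\sum_k(k+1)^4|n_k-np_k^*|\le n^\theta$ for some $\theta<2/3$, where $n_k$ counts the vertices of degree $k$ and $p^*$ is the limiting degree law. These hypotheses imply the moment estimates in (A1) and (A2). They write the limit in part 1 as a series over the zeros of $\operatorname{Ai}$, and prove the bound $o(n^{-1/3})$ in part 2.

To our knowledge, theirs is the only previous proof. It bounds evoSI between two other epidemics from [5], called avoSI and AB-avoSI. The analysis of avoSI has three stages:

* two comparison random walks, with tilting and limit theorems for walks conditioned to stay positive;
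* a diffusion limit;
* an induction over dyadic time intervals.

The stages are joined by differentiating an Airy series. The changes needed for AB-avoSI are then outlined.

### What is new

Two ideas replace all of these steps.

**An exact exploration.** We reveal which ends of edges lie at infected vertices, and never reveal where the other ends lie. The hidden information then stays exactly uniform under rewiring. So we can work with evoSI itself.

**One embedding for all time scales.** A weighted count $W$ of the S–I edges is nonnegative and vanishes exactly when the epidemic stops. When we embed its martingale part in a Brownian motion, the interpolated path is nonnegative too. There is therefore no overshoot to estimate, even for a start at height of order one. Survival is bounded on both sides by events that a Brownian motion stays above a parabola.

The proof uses only textbook facts: martingale moment inequalities and the Skorokhod embedding [8], and the Cameron–Martin formula and the relation between killed Brownian motion and the Bessel process [12]. It uses no result of [4] or [5].

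Several ingredients have precedents. Revealing the graph along with the epidemic is standard [9], and [3] keeps a pool of unrevealed rewired edges in the Erdős–Rényi case. Parabolic drift at criticality goes back to [1, 11]. The Skorokhod embedding is used for one-sided exit problems in, for example, [2]. The change of measure in Lemma 4 is the one used in [6].

### Conventions

We may assume $\theta\ge0.6$. Set
$$\delta=n^{\theta-1}=o(n^{-1/3}),\qquad K=\lfloor n^{0.9}\rfloor,$$
$$p=\frac{\lambda_c}{\lambda_c+\rho}=\frac{m_1}{\mu_2},\qquad q=1-p,\qquad \sigma^2=\frac{\mu_3}{\mu_2},\qquad a=3pq-\frac{\sigma^2}{\mu_2}=\frac{m_1\Delta}{\mu_2^2}.$$
Throughout, $n$ is large. Implied constants are deterministic and do not depend on $n$ or on time. By (A1), $\max_v d_v=O(n^{0.1})$. An event holds *with overwhelming probability* (w.o.p.) if its complement has probability $O(n^{-r})$ for every $r$.

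**Lemma 1.** *For each $n$, let $\xi_1,\dots,\xi_n$ be adapted to a filtration $(\mathcal F_k)$. Suppose $\sup_{n,k}\mathbb E|\xi_k|^r<\infty$ for every $r$. Then w.o.p.*
$$\Big|\sum_{i\le k}\big(\xi_i-\mathbb E[\xi_i\mid\mathcal F_{i-1}]\big)\Big|\le n^{0.1}\sqrt k\qquad\text{for all }k\le n.$$

*Proof.* Let $r\geq2$. By the inequalities of Burkholder and Minkowski, the sum has $r$-th absolute moment $O(k^{r/2})$. Markov's inequality and a union bound give failure probability $O(n^{1-r/10})$. ∎

The error $n^{0.1}\sqrt k$ is always at most $n\delta$.

## 2. An exact exploration

Give vertex $v$ a set of $d_v$ *slots*. Take $\frac12\sum_v d_v$ labelled edges, each with two labelled *ends*, and assign the ends to the slots by a uniform bijection. This produces the configuration model.

The final size depends only on the jump chain of the epidemic. At each *step* of this chain, a uniform S–I edge is chosen. With probability $p$ it transmits. With probability $q$ its infected end moves to a uniform vertex. Let $I=I_k$ and $S=S_k$ be the infected and susceptible sets after $k$ steps. Let $\tau$ be the total number of steps, which is almost surely finite. Then $\Lambda_n=|I_\tau|$ and $|I_k|\le k+1$.

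Each end has one of three types:

* type $\mathsf I$, if it lies at an infected vertex;
* type $\mathsf U$ (unmoved), if it lies at a susceptible vertex and has never moved;
* type $\mathsf M$ (moved), if it lies at a susceptible vertex and has moved.

An end never leaves a susceptible vertex. So the $\mathsf U$-ends fill exactly the slots of $S$.

Let $\mathcal F_k$ record the infected sets and the types of all ends at times $0,\dots,k$, together with the edges chosen for steps $1,\dots,k+1$.

**Lemma 2.** *Given $\mathcal F_k$, the $\mathsf U$-ends are assigned to the slots of $S_k$ by a uniform bijection. Independently, the $\mathsf M$-ends lie at independent uniform vertices of $S_k$.*

*Proof.* A *placement* is a bijection from the $\mathsf U$-ends to the slots of $S$, together with a map from the $\mathsf M$-ends to $S$. We show by induction that the placement is conditionally uniform. This holds before the first vertex is infected.

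When a vertex $v$ is infected, initially or by transmission, we learn $v$ and the set of ends at $v$. Each placement of the remaining ends on $S\setminus\{v\}$ extends in exactly $d_v!$ ways to a placement consistent with this information. So uniformity is preserved.

In a rewiring we learn only whether the moved end landed in $S$. If it did, its position is uniform on $S$ and independent of the other positions.

Finally, the choice of the next edge, and whether it transmits, depend only on the types and on fresh randomness. ∎

Write $[\mathsf{IU}]$, $[\mathsf{UM}]$, and so on for the numbers of edges with the indicated end types. Define
$$L_j=\sum_{v\in S}d_v^j,\qquad W=[\mathsf{IU}]+\beta[\mathsf{IM}],\qquad\text{where }\beta=pm_1.$$
Here $d_v$ is always the original degree. Thus $L_0=|S|$, and $L_1$ is the number of $\mathsf U$-ends. The weight $\beta$ is chosen so that $W$ has almost no drift, whichever edge is chosen.

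We have $W_k\ge0$, and $\tau$ is the first zero of $W$. The initial value $W_0$ is the degree of the first infected vertex minus twice its number of loops. Hence
$$W_0\text{ is an integer},\qquad W_0=O(n^{0.1}),\qquad \mathbb EW_0\to m_1.\tag{1}$$

By Cauchy–Schwarz, $\sum_{v\in I_k}d_v=O(\sqrt{(k+1)n})$. So we can fix $c\in(0,1)$ such that $|S|\ge n/2$ and $L_1\ge m_1n/2$ whenever $k\le cn$. We consider only such times.

### One step

Condition on $\mathcal F_k$, with $k<\tau$. Let $y_0$ be the susceptible end of the edge chosen for the next step. Call this step a $\mathsf U$-step or an $\mathsf M$-step according to the type of $y_0$. Let $v$ be the vertex of $y_0$, and let $Z$ be the set of other ends at $v$. Lemma 2 gives their law:

* In a $\mathsf U$-step, $v$ is chosen from $S$ with probability $d_v/L_1$, and $Z$ contains a uniform set of $d_v-1$ other $\mathsf U$-ends.
* In an $\mathsf M$-step, $v$ is uniform on $S$, and $Z$ contains a uniform set of $d_v$ $\mathsf U$-ends.
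* In both cases, each $\mathsf M$-end other than $y_0$ lies in $Z$ independently with probability $1/|S|$.

By (A1), $d_v$ and $|Z|$ have bounded conditional moments of every order. For a susceptible end $y\neq y_0$,
$$\mathbb P(y\in Z\mid\mathcal F_k)=\begin{cases}\dfrac{L_2-L_1}{L_1(L_1-1)}&\text{if $y$ and $y_0$ both have type }\mathsf U,\\[2mm] 1/|S|&\text{otherwise.}\end{cases}\tag{2}$$
Both values are $O(1/n)$. Two given ends both lie in $Z$ with probability $O(n^{-2})$.

Let $b_k$ and $\sigma_k^2$ be the conditional mean and variance of $W_{k+1}-W_k$. Both are bounded. To compute $b_k$, put $w(y)=1$ for a $\mathsf U$-end and $w(y)=\beta$ for an $\mathsf M$-end.

A rewiring changes $W$ by $-w(y_0)$ if it lands in $S$, and by $0$ otherwise.

A transmission changes $W$ by $-w(y_0)+\sum_{y\in Z}g(y)$, up to $O(1)$ for each loop at $v$. Here, with $y'$ the other end of the edge of $y$,
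$$g(y)=\begin{cases}w(y')&\text{if $y'$ is susceptible},\\ -w(y)&\text{if $y'$ is infected}.\end{cases}$$
The expected number of loops at $v$ is $O(1/n)$. Since $L_1=2[\mathsf{UU}]+[\mathsf{UM}]+[\mathsf{IU}]$,
$$\sum_{y\text{ of type }\mathsf U}g(y)=L_1+(\beta-1)[\mathsf{UM}]-2[\mathsf{IU}],\qquad \sum_{y\text{ of type }\mathsf M}g(y)=[\mathsf{UM}]+2\beta[\mathsf{MM}]-\beta[\mathsf{IM}].$$
Now apply (2). Up to an error $O\big((1+W+[\mathsf{MM}])/n\big)$, we obtain
$$b_k=-1+q\frac{|I|}n+p\frac{[\mathsf{UM}]}{|S|}+p\,\frac{L_2-L_1}{L_1}\Big(1+(\beta-1)\frac{[\mathsf{UM}]}{L_1}\Big)\qquad\text{in a $\mathsf U$-step},\tag{3}$$
$$b_k=-\beta+\beta q\frac{|I|}n+p\,\frac{L_1+\beta[\mathsf{UM}]}{|S|}\qquad\text{in an $\mathsf M$-step}.\tag{4}$$

## 3. Drift and variance

Let $D_k=\sum_{i<k}b_i$ and $V_k=\sum_{i<k}\sigma_i^2$, and write $t=k/n$.

**Proposition 3.** *With overwhelming probability,*
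$$D_k=\frac{ak^2}{2n}+O\big(k(t^2+\delta)\big)\qquad\text{for all }k\le\tau\wedge cn,\tag{5}$$
$$V_k=\sigma^2k+O\big(n^{-0.05}k+n^{0.1}\sqrt k\big)\qquad\text{for all }k\le\tau\wedge K.\tag{6}$$

*Proof.* Let $J_k$ count the following events during the first $k$ steps:

* (a) a rewiring lands in $I$;
* (b) an end of a $\mathsf{UM}$ or $\mathsf{MM}$ edge becomes infected.

The increments of $W$ and $J$ are $O(1+|Z|)$, and those of $L_j$ are at most $d_v^j$ in size. So Lemma 1 applies to the increments of $W,J,L_0,\dots,L_3$, stopped at $\tau\wedge\lfloor cn\rfloor$. We work on the event that its conclusion holds for these six processes. The rest of the proof is deterministic.

*Step 1: rough bounds.* All these increments have bounded conditional means. Hence, with $m_0=1$,
$$L_j/n=m_j+O(t+\delta)\quad(0\le j\le3),\qquad W/n=O(t+\delta).\tag{7}$$
Also $[\mathsf{UM}]+[\mathsf{MM}]\le k$. Since $p\mu_2=m_1$ and $\beta=pm_1$, the constant terms cancel in both (3) and (4). This gives the first bound below, and summing it gives the second:
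$$b_k=O(t+\delta),\qquad W/n=O(t^2+\delta).\tag{8}$$

*Step 2: $\mathsf M$-steps are rare.* At time $k$, at most $2k$ ends belong to $\mathsf{UM}$ or $\mathsf{MM}$ edges, and $|I|\le k+1$. By (2), the next increment of $J$ has conditional mean $O((k+1)/n)$. Therefore
$$J_k=O\big(k^2/n+n^{0.1}\sqrt k\big)=O\big(n(t^2+\delta)\big).\tag{9}$$

An $\mathsf{IM}$ edge is created only by an event (b). Every $\mathsf M$-step either destroys an $\mathsf{IM}$ edge or is an event (a). So at most $J_k$ of the first $k$ steps are $\mathsf M$-steps. Only $\mathsf M$-steps create $\mathsf{MM}$ edges, so $[\mathsf{MM}]\le J_k$.

There have been $k+1-|I|$ rewirings. Each one created a $\mathsf{UM}$ edge, unless it was an $\mathsf M$-step or an event (a). Such edges arise in no other way, and only events (b) destroy them. Hence
$$[\mathsf{UM}]=k+1-|I|+O(J_k).\tag{10}$$

*Step 3: the drift.* Let $j\le2$. In a $\mathsf U$-step, the conditional mean decrease of $L_j$ is
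$$pL_{j+1}/L_1=pm_{j+1}/m_1+O(t+\delta),$$
by (7). In an $\mathsf M$-step it is $O(1)$. Summing and using (9),
$$L_j/n=m_j-p\,\frac{m_{j+1}}{m_1}\,t+O(t^2+\delta).$$
Together with (10), this gives, up to errors $O(t^2+\delta)$,
$$\frac{|I|}n=pt,\qquad\frac{[\mathsf{UM}]}n=qt,\qquad\frac{L_1}n=m_1-(1+p)t,\qquad\frac{L_2-L_1}n=\mu_2-(2+\sigma^2)t.$$

Substitute these values in (3). Its error term is $O(t^2+\delta)$, by (8) and (9). To this accuracy, the second and third terms of (3) each equal $pqt$. The last term equals
$$1+\Big(-\frac{2+\sigma^2}{\mu_2}+\frac{1+p}{m_1}+pq-\frac q{m_1}\Big)t=1+\Big(pq-\frac{\sigma^2}{\mu_2}\Big)t,$$
because $(1+p-q)/m_1=2/\mu_2$. Thus
$$b_k=at+O(t^2+\delta)\qquad\text{in a $\mathsf U$-step}.$$
By (8), the same holds in an $\mathsf M$-step with an extra error $O(t)$. These extra errors total $O(tJ_k)=O(k(t^2+\delta))$. Summing gives (5).

*Step 4: the variance.* In a $\mathsf U$-step, let $\zeta=-1$ if the edge is rewired and $\zeta=d_v-2$ if it transmits. By (7),
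$$\mathbb E[\zeta^2\mid\mathcal F_k]=q+p\,\frac{L_3-4L_2+4L_1}{L_1}=q+p\,\frac{\mu_3-\mu_2+m_1}{m_1}+O(t+\delta)=\sigma^2+O(t+\delta).$$
We have $W_{k+1}-W_k=\zeta$ unless a rewiring lands in $I$, or there is a loop at $v$, or $Z$ meets an edge not of type $\mathsf{UU}$. By (2), these exceptions have conditional probability $O((1+k+W)/n)=O(t+\delta)$.

Both $\zeta$ and $W_{k+1}-W_k$ have bounded fourth moments. So Cauchy–Schwarz and (8) give $\sigma_k^2=\sigma^2+O(\sqrt{t+\delta})$. For $k\le K$ this error is $O(n^{-0.05})$. The $\mathsf M$-steps add $O(J_k)$ to the error in $V_k$. The first bound in (9) now gives (6). ∎

### Proof of part 2, and reduction of part 1

Let $\Delta\neq0$, so that $a\ne0$. By (1), (5) and Lemma 1, w.o.p. for all $1\le k\le\tau\wedge cn$,
$$\frac{W_k}{nt^2}=\frac a2+O\Big(t+\frac\delta{t^2}\Big),\qquad |I_k|=pk+O(n^{0.6}).$$
For $k\ge K$ we have $\delta/t^2=O(\delta n^{0.2})=o(1)$. So there is a constant $c_1\in(0,c)$ such that, w.o.p.,
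$$W_k\text{ is nonzero and has the sign of }\Delta\quad\text{for all }K\le k\le\tau\wedge c_1n.\tag{11}$$

Suppose $\Delta<0$. Since $W\ge0$, (11) forces $\tau<K$, and then $\Lambda_n\le K$. **This proves part 2.**

Suppose $\Delta>0$. Since $W_\tau=0$, (11) forces $\tau<K$ or $\tau>c_1n$. In the first case $\Lambda_n\le K$. In the second case $\Lambda_n\geq|I_{\lfloor c_1n\rfloor}|\ge\varepsilon_0n$, where $\varepsilon_0=pc_1/2$. So for $0<\varepsilon<\varepsilon_0$, the events $\{\Lambda_n>\varepsilon n\}$ and $\{\tau\ge K\}$ agree w.o.p. It remains to prove that
$$\mathbb P(\tau\ge K)\sim\kappa\,m_1\Big(\frac\gamma n\Big)^{1/3},\qquad\text{where }\gamma=\frac a{2\sigma^4}=\frac{m_1\Delta}{2\mu_3^2}.\tag{12}$$

## 4. Brownian motion above a parabola

For $x>0$, $u\in\mathbb R$ and $T\in(0,\infty]$, let
$$X_s=x+B_s+us+s^2,\qquad H(x,u,T)=\mathbb P(X_s>0\text{ for all }0\le s<T).$$

**Lemma 4.** *There is $\kappa\in(0,\infty)$ such that $H(x,u,T)/x\to\kappa$ as $x\downarrow0$, $u\to0$ and $T\to\infty$ jointly. The value $T=\infty$ is allowed.*

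*Proof.* Fix $\ell\in(0,\infty)$. Let $\mathbf B$ be a three-dimensional Brownian motion started at the origin, and put $R_s=|(x,0,0)+\mathbf B_s|$. For any nonnegative functional $\Phi$ of paths on $[0,\ell]$, the standard relation between killed Brownian motion and the Bessel process $R$ is
$$\mathbb E\big[\Phi(x+B);\ x+B>0\text{ on }[0,\ell]\big]=x\,\mathbb E\big[\Phi(R)/R_\ell\big].$$
Let $A$ be the event that $X>0$ on $[0,\ell]$. Apply the Cameron–Martin formula for the drift $u+2s$, and then the relation above. For $\alpha\ge0$ this gives
$$\frac1x\,\mathbb E\big[e^{-\alpha X_\ell};A\big]=e^{-ux-\frac12\int_0^\ell(u+2s)^2ds}\;\mathbb E\Big[\frac1{R_\ell}\exp\Big((u+2\ell-\alpha)R_\ell-2\int_0^\ell R_s\,ds\Big)\Big].$$
For $x\le1$, the variables $1/R_\ell$ are bounded in $L^2$, and each exponential moment of $R_\ell$ is bounded. So the integrands are uniformly integrable as $(x,u)\to(0,0)$. The right side therefore tends to
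$$\varphi_\ell(\alpha)=e^{-2\ell^3/3}\;\mathbb E\Big[\frac1{|\mathbf B_\ell|}\exp\Big((2\ell-\alpha)|\mathbf B_\ell|-2\int_0^\ell|\mathbf B_s|\,ds\Big)\Big].$$
This is finite and strictly decreasing in $\alpha$.

If $u\ge-\ell$, then $X$ has drift at least $\ell$ after time $\ell$. Given $X_\ell>0$, it later hits $0$ with probability at most $e^{-2\ell X_\ell}$. For $T>\ell$ we get
$$\mathbb P(A)-\mathbb E\big[e^{-2\ell X_\ell};A\big]\le H(x,u,T)\le\mathbb P(A).$$
Consequently
$$0<\varphi_\ell(0)-\varphi_\ell(2\ell)\le\liminf\frac Hx\le\limsup\frac Hx\le\varphi_\ell(0)<\infty.$$
The gap $\varphi_\ell(2\ell)$ is at most $\mathbb E|\mathbf B_\ell|^{-1}=O(\ell^{-1/2})$. Let $\ell\to\infty$. ∎

## 5. Proof of part 1

Assume $\Delta>0$. We prove (12).

### The embedding

We recall Skorokhod's construction (see [8, Appendix I]). The law of a centred variable $\xi$ with finitely many values is a mixture of centred laws, each supported on at most two of those values. Draw such a pair $z_-\le0\le z_+$, and let $T$ be the first time an independent Brownian motion $B$ hits $\{z_-,z_+\}$. Then $B_T$ has the law of $\xi$, and
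$$\mathbb ET=\mathbb E\xi^2,\qquad\mathbb ET^r\le C_r\,\mathbb E|\xi|^{2r}\quad(r\geq1).\tag{13}$$
Up to time $T$, the path never goes below the smallest possible value of $\xi$.

Take a Brownian motion $B$ independent of $\mathcal F_0$, and set $T_0=0$. We generate the history recorded by $(\mathcal F_k)$ one step at a time. For $k<\tau\wedge K$:

1. Use the increments of $B$ after time $T_k$ to embed the conditional law of $W_{k+1}-W_k-b_k$ given $\mathcal F_k$. Call the resulting stopping time $T_{k+1}$.
2. Set $W_{k+1}=W_k+b_k+B_{T_{k+1}}-B_{T_k}$.
3. Using independent randomness, sample the remaining information in $\mathcal F_{k+1}$ from its conditional law given $\mathcal F_k$ and $W_{k+1}$.

By the strong Markov property, the history has the correct law. For $1\le k\le\tau\wedge K$,
$$W_k=W_0+B_{T_k}+D_k,\tag{14}$$
$$W_0+B_s+D_k\ge0\qquad\text{for all }s\in[T_{k-1},T_k].\tag{15}$$
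Inequality (15) holds because its left side stays between two possible values of $W_k$, and all such values are nonnegative.

### Comparison with two parabolas

By (13), Lemma 1 applies to the increments of $(T_k)$, in the filtration generated by the history and these times. So w.o.p. $T_k=V_k+O(n^{0.1}\sqrt k)$ for all $k\le\tau\wedge K$. Let $G$ be the event that this estimate, (5) and (6) all hold up to time $\tau\wedge K$. Then $\mathbb P(G^c)=o(n^{-1/3})$.

Since $n^{0.1}\sqrt k\le n^{-0.05}k+n^{1/4}$, on $G$ we have
$$T_k=\sigma^2k+O\big(n^{-0.05}k+n^{1/4}\big).\tag{16}$$
Let $1\le k\le\tau\wedge K$ and $s\in[T_{k-1},T_k]$. Then (16) gives $k=s/\sigma^2+O(n^{-0.05}s+n^{1/4})$. Substituting in (5), and using $t\le n^{-0.1}$ and $\delta\geq n^{-0.4}$,
$$D_k=\frac{\gamma s^2}n+O\Big(n^{-0.05}\,\frac{s^2}n+\delta s+\delta n^{1/4}\Big).$$
Recall that $\delta=o(n^{-1/3})$. So there is a deterministic sequence $\eta=\eta_n\to0$ of positive numbers such that, on $G$, for all these $k$ and $s$,
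$$f_-(s)<D_k<f_+(s),\qquad\text{where }f_\pm(s)=\pm\eta\pm\frac{\eta s}{n^{1/3}}+\frac{(\gamma\pm\eta)s^2}n.\tag{17}$$

Define the events
$$E_-=\{W_0\ge1,\ \ W_0+B_s+f_-(s)>0\text{ for all }s\ge0\},$$
$$E_+=\{W_0\ge1,\ \ W_0+B_s+f_+(s)>0\text{ for all }0\le s<\sigma^2K/2\}.$$
We claim that
$$E_-\cap G\ \subseteq\ \{\tau\ge K\}\cap G\ \subseteq\ E_+.\tag{18}$$
Note that $W_0\geq1$ is equivalent to $\tau\geq1$. On $G$, if $1\le\tau<K$, then (14) and (17) give
$$W_0+B_{T_\tau}+f_-(T_\tau)<W_\tau=0,$$
so $E_-$ fails. On $G$, if $\tau\ge K$, then $T_K\ge\sigma^2K/2$ by (16), and $E_+$ follows from (15) and (17). This proves (18).

### Conclusion

Put $h_\pm=((\gamma\pm\eta)/n)^{1/3}$. Condition on $W_0$, which is independent of $B$. Rescale space by $h_\pm$ and time by $h_\pm^2$. On $\{W_0\ge1\}$ this gives
$$\mathbb P(E_-\mid W_0)=H\Big(h_-(W_0-\eta),\ -\frac{\eta}{(\gamma-\eta)^{1/3}},\ \infty\Big),$$
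$$\mathbb P(E_+\mid W_0)=H\Big(h_+(W_0+\eta),\ \frac{\eta}{(\gamma+\eta)^{1/3}},\ \frac{h_+^2\sigma^2K}2\Big).$$
The first arguments tend to $0$ uniformly, because $W_0=O(n^{0.1})$. The second arguments tend to $0$, and $h_+^2K\to\infty$. By Lemma 4,
$$\mathbb P(E_\pm\mid W_0)=(\kappa+o(1))\,(\gamma/n)^{1/3}\,W_0$$
uniformly in $W_0$. This also holds when $W_0=0$, since both sides vanish.

Taking expectations and using (1), we get $\mathbb P(E_\pm)\sim\kappa m_1(\gamma/n)^{1/3}$. Since $\mathbb P(G^c)=o(n^{-1/3})$, the inclusions (18) give (12). This completes the proof of the theorem. ∎
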